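\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NS}{\mathbb{S}}
\newcommand{\SR}{\mathcal{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Near-symplectic forms on closed manifolds of any even dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed oriented $4$-manifold with $b^+>0$ carries a closed $2$-form that is symplectic away from finitely many circles. R. Vera defined such near-symplectic forms in all even dimensions, where the circles become submanifolds of codimension $3$, and constructed them on manifolds admitting suitable singular fibrations.

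This paper solves the existence problem in general. On a closed connected almost complex manifold of dimension $2n\geq 4$, a real cohomology class $a$ contains a near-symplectic form if and only if $a^n>0$. The singular locus can be taken to be a finite union of spheres, and the result is relative in the domain.

The proof builds a form using the zig-zags of \'A. del Pino and L. Toussaint. The sheets that reverse orientation are then cancelled against volume taken from the rest of the manifold.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Symplectic forms on closed manifolds}

Let $M$ be a closed, connected, oriented manifold of dimension $2n\geq 4$ and let $a\in H^2(M;\R)$. We would like to represent $a$ by a symplectic form inducing the given orientation. Two conditions of algebraic topological nature are necessary: $M$ must be almost complex, and the number $a^n:=\langle a^n,[M]\rangle$ must be positive.

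For open manifolds, M. Gromov proved that an almost complex structure is all one needs; see \cite{ElMi}. Closed manifolds present further, geometric, obstructions. For instance, C. Taubes \cite{Ta} showed that the connected sum of three copies of $\C P^2$ is not symplectic, although it meets both conditions. Whether the two conditions suffice in dimension at least $6$ is a long-standing question \cite{El}.

It is then natural to let the form degenerate, and to ask how small the degeneracy can be. A. Cannas da Silva \cite{CdS} proved that every class on a stably almost complex manifold contains a \emph{folded} symplectic form. Such a form degenerates along a hypersurface, across which $\omega^n$ changes sign, and the inequality $a^n>0$ plays no role. At the other extreme, Y. Eliashberg and E. Murphy \cite{ElMu} obtained forms with a single conical singularity when $2n\geq6$. Their construction needs as input a closed symplectic submanifold of codimension $2$, dual to a multiple of $a$. It thus presupposes a solution of the existence problem two dimensions below.

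\subsection{Near-symplectic forms}

In dimension $4$ there is a well-known intermediate notion. If $b^+>0$, a generic self-dual harmonic form vanishes transversely along circles and is symplectic elsewhere \cite{LeB,Ho}. These forms are called \emph{near-symplectic}. D. Gay and R. Kirby \cite{GK} constructed them in every integral class of positive square, and D. Auroux, S. Donaldson and L. Katzarkov \cite{ADK} related them to singular Lefschetz pencils.

R. Vera \cite{Ve} extended the definition to dimension $2n$. A near-symplectic form is closed, satisfies $\omega^n\geq0$, and degenerates in a transverse manner along a submanifold of codimension $3$ (Definition \ref{def:nearSymplectic}). Vera produced such forms from broken Lefschetz fibrations over symplectic manifolds of dimension $2n-2$. Hodge theory gives no substitute in these dimensions and, as far as we know, no general existence result was available for $2n\geq6$. Our main result provides one:

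\begin{theorem}\label{thm:main}
Let $M$ be a closed connected almost complex manifold of dimension $2n\geq4$. A class $a\in H^2(M;\R)$ contains a near-symplectic form if and only if $a^n>0$. The singular locus can be taken to be a finite union of $(2n-3)$-spheres.
\end{theorem}

That is, the two necessary conditions produce a symplectic form away from finitely many spheres of codimension $3$, with no further hypotheses. A relative version is stated and proven as Theorem \ref{thm:relative}. It yields a criterion that applies to all manifolds, almost complex or not:

\begin{corollary}\label{cor:criterion}
Let $M$ be closed, connected and oriented, of dimension $2n\geq4$. A class $a$ contains a near-symplectic form if and only if $a^n>0$ and there is a $2$-form $\Omega$ with $\Omega^n\geq0$ which, on a neighbourhood of $\{\Omega^n=0\}$, is near-symplectic and represents $a$.
\end{corollary}

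Since the class need not be rational, we also obtain the following extension of \cite{GK}:

\begin{corollary}\label{cor:dimFour}
On a closed connected oriented $4$-manifold, every real class with positive square is represented by a form that is self-dual and harmonic for some metric.
\end{corollary}

\subsection{Zig-zags and volume}

Holonomic approximation solves our problem near the codimension-$1$ skeleton of a triangulation, and it is easy to solve it on each top cell. The two solutions cannot be patched by a cutoff, whose derivative would be too large. Del Pino and Toussaint \cite[Section 7]{dPT} overcome this difficulty, for any open differential relation, with their \emph{zig-zag bump functions}. These run back and forth many times across the patching region, and each sheet accounts for a tiny part of the change. This idea is our starting point. It gives a closed form that is non-degenerate on every sheet, but the sheets that run backwards have the wrong orientation.

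A zig-zag can be removed when its forward sheets extend far enough \cite[Appendix B]{dPT}. Ours do not. The new observation is that the missing room can be taken from anywhere else in the manifold. We cut along a small disc just behind a fold, cut along a congruent disc far away, and glue the two cuts crosswise. The forward sheet now continues into the distant region, so a small piece of it can be cancelled against the backward sheet. The price is one singular sphere and one $1$-handle, and the handle is later cancelled at the price of a second sphere. The forward sheets exceed the backward ones in volume by exactly $a^n$. This is why the process can be continued until no backward sheet remains.

Some of the ingredients have precedents. Trading orientation-reversing sheets for branching goes back to A. Edmonds \cite{Ed}. Perturbing the pullback of a symplectic form under a branched cover is a standard device \cite{Au}. Our local model is a version of the indefinite fold models of \cite{ADK,Ve}.

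\subsection{Organisation of the paper}

Section \ref{sec:prelim} collects definitions and the two quoted results on which the construction rests. Section \ref{sec:models} introduces the singularity model and the two surgeries derived from it. Forms with zig-zags are constructed in Section \ref{sec:zigzags}, and the zig-zags are removed in Section \ref{sec:removal}. The results above are deduced in Section \ref{sec:existence}.

\begin{remark}
We make no claim about the existence of honest symplectic forms. Our spheres cannot always be removed in dimension $4$, and we do not know when they can be removed in higher dimensions. We also do not prescribe the homotopy class of the almost complex structure defined on their complement. \hfill$\triangle$
\end{remark}

\section{Preliminaries}\label{sec:prelim}

Throughout, $2n\geq4$. The volume of a manifold with a $2$-form $\omega$ is $\vol:=\int\omega^n$.

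\subsection{Near-symplectic forms}

Let $\omega$ be a $2$-form and let $K_x$ be its kernel at $x$. The map $K_x\to\Lambda^2K_x^*$ given by $\xi\mapsto(\nabla_\xi\omega)|_{K_x}$ does not depend on the connection $\nabla$. It is called the intrinsic derivative.

\begin{definition}[\cite{Ve}]\label{def:nearSymplectic}
A closed $2$-form $\omega$ on an oriented $2n$-manifold is \textbf{near-symplectic} if $\omega^n\geq0$ and, at each point $x$ of the \textbf{singular locus} $\{\omega^n=0\}$, the kernel $K_x$ has dimension $4$ and the intrinsic derivative has rank $3$.
\end{definition}

The singular locus is a submanifold of codimension $3$ \cite{Ve}. In our constructions this will be apparent from the model.

\subsection{Holonomic approximation}

We need the following case of the relative holonomic approximation theorem \cite[Chapter 3]{ElMi}. It is obtained by applying that theorem to a section of $J^1(T^*W)$ whose skew-symmetric part is $\mu$.

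\begin{theorem}\label{thm:holonomic}
Let $W$ be a compact triangulated manifold with codimension-$1$ skeleton $K$. Let $L$ be a subcomplex containing a neighbourhood of $\partial W$, and let $\mu$ be a $2$-form vanishing near $L$. For any $\varepsilon>0$ there are:
\begin{itemize}
\item a diffeomorphism $h$ of $W$, arbitrarily $C^0$-close to the identity and equal to it near $L$,
\item a $1$-form $\lambda_0$, defined near $L\cup h(K)$ and vanishing near $L$, such that $|d\lambda_0-\mu|<\varepsilon$.
\end{itemize}
\end{theorem}

\subsection{Packing}

\begin{theorem}[L. Guth \cite{Gu}]\label{thm:Guth}
There is a constant $C=C(n)\geq1$ with the following property. Let $P$ and $P'$ be polydiscs in $\C^n$ with radii $R_1\leq\dots\leq R_n$ and $R_1'\leq\dots\leq R_n'$. If $CR_1\leq R_1'$ and $CR_1\cdots R_n\leq R_1'\cdots R_n'$, then $P$ embeds symplectically in $P'$.
\end{theorem}

An open rectangle is symplectomorphic to a disc. Taking all $R_i'$ equal to $C(R_1\cdots R_n)^{1/n}$, we see that a product of discs and rectangles of volume $v$ embeds in an open cube of volume $C^{2n}v$.

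\begin{lemma}\label{lem:cubes}
Let $X$ be a symplectic manifold and let $0<V<\vol(X)$. For all sufficiently small $v$, there are at least $V/v$ disjoint symplectically embedded open cubes of volume $v$ in $X$.
\end{lemma}
\begin{proof}
Choose finitely many disjoint Darboux charts of total volume greater than $V$, and use a fine cubical grid in each.
\end{proof}

\subsection{Periods}

Our constructions change the topology temporarily, so we need to keep track of the cohomology class. Some of our forms will be \emph{piecewise smooth}: they are smooth up to the boundary on either side of a hypersurface, and both sides have the same pullback to it. Stokes' theorem applies to them.

Let $N$ be obtained from a compact manifold $N_0$ by $0$-surgeries (possibly none) in interior balls. We say that closed $2$-forms on $N$ and $N_0$ have the \textbf{same periods} if they coincide near the boundary and have equal integrals over every relative $2$-cycle of $(N_0,\partial N_0)$ avoiding those balls.

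Since $2n\geq4$, every relative $2$-cycle in $N$ is homologous, with fixed boundary, to one avoiding the surgery regions. Having the same periods is therefore transitive. Two smooth forms on the same manifold with the same periods differ by $d\lambda$, with $\lambda$ compactly supported in the interior.

\section{Singularity models}\label{sec:models}

We write points in $\R^{2n}=\C^{n-1}\times\R^2$ as $(z,t,s)$. The standard symplectic form is $\omega_0=\omega_z+dt\wedge ds$.

\subsection{The quadric}

Let $\rho:\C^{n-1}\to\R$ be smooth and bounded above, with $0$ as a regular value. Put $F(t,u,v):=t^2+v^2-u^2$ and consider
\[ Q_\rho:=\{F=\rho(z)\}\subset\C^{n-1}\times\R^3, \qquad p:Q_\rho\to\R^{2n},\quad p(z,t,u,v):=(z,t,2uv). \]
If we set $w=u+iv$, the fibre of $p$ over $(z,t,s)$ consists of the solutions of
\[ w^2=t^2-\rho(z)+is. \]
Hence $p$ is a double cover branched along $\{s=0,\ t^2=\rho\}$. Write $\Delta_\rho:=\{s=0,\ t^2\leq\rho\}$. The two usual choices of branch for the square root give:
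\begin{itemize}
\item[(Q1)] $p$ maps each of $\{u>0\}$ and $\{u<0\}$ diffeomorphically onto $\R^{2n}\setminus\Delta_\rho$.
\item[(Q2)] $p$ maps $\{v>0\}$ diffeomorphically onto the complement of $\{s=0,\ t^2\geq\rho\}$. On this sheet, $u$ and $s$ have the same sign.
\end{itemize}

\begin{lemma}\label{lem:model}
Given $\delta>0$, there is a closed $2$-form $\beta$ on $\R^3$, depending only on $\delta$ and on an upper bound for $\rho$, such that $\omega_\rho:=(\omega_z+\beta)|_{Q_\rho}$ satisfies:
\begin{itemize}
\item It is near-symplectic, with singular locus $\{\rho=0,\ t=u=v=0\}$.
\item $\omega_\rho-p^*\omega_0$ is the differential of a $1$-form supported in $\{|w|^2\leq\delta\}$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $q=|w|^2$. Let $\varphi(q)\in[0,1]$ be a cutoff equal to $1$ for $q\leq\delta/2$ and to $0$ for $q\geq\delta$. Set
\[ \beta_0:=2\,dt\wedge d(uv),\qquad \beta_1:=d\big(t\varphi(q)(u\,dv-v\,du)\big),\qquad \beta:=\beta_0+\kappa\beta_1, \]
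with $0<\kappa<1$. Since $p^*\omega_0=\omega_z+\beta_0$, the second claim holds. A direct computation gives
\begin{equation}\label{eq:positivity}
dF\wedge\beta=\big[4q+2\kappa\varphi\,(u^2-v^2)+4\kappa t^2(\varphi+q\varphi')\big]\,dt\wedge du\wedge dv.
\end{equation}
For $q\leq\delta/2$ the bracket is at least $2q+4\kappa t^2$, and for $q\geq\delta$ it equals $4q$. At the remaining points of $Q_\rho$ we have $t^2\leq\sup\rho+\delta$, so the bracket is at least $2\delta-O(\kappa)$. For small $\kappa$ it is thus positive on $Q_\rho$, except where $t=u=v=0$.

The form $\beta$ involves three variables only, so $\beta^2=0$. It follows that
\[ d(F-\rho)\wedge(\omega_z+\beta)^n=n\,\omega_z^{n-1}\wedge dF\wedge\beta. \]
Therefore $\omega_\rho^n$ vanishes exactly on the stated locus and has constant sign elsewhere. We orient $Q_\rho$ accordingly.

Near a point of $\{\rho=0\}$, choose Darboux coordinates $(z',\theta,\rho)$ on $\C^{n-1}$. Then $(z',\theta,t,u,v)$ are coordinates on $Q_\rho$, and
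\[ \omega_\rho=\omega_{z'}+\alpha,\qquad \alpha:=d\theta\wedge dF+\beta. \]
Near the singular locus, $\alpha=t\alpha_1+u\alpha_2+v\alpha_3$ for constant $2$-forms $\alpha_i$ on $\R^4$. By \eqref{eq:positivity}, $\alpha^2\neq0$ whenever $(t,u,v)\neq0$, so the $\alpha_i$ are linearly independent. The kernel at a singular point is this $\R^4$, and the intrinsic derivative has rank $3$.
\end{proof}

\subsection{The slit}\label{ssec:slit}

Take $\rho=R^2-|z|^2$. Then $\Delta:=\Delta_\rho$ is the round disc of radius $R$ in the hyperplane $\{s=0\}$. Let $U$ be an open ball-like neighbourhood of $\Delta$. Let $X$ be a compact near-symplectic manifold and let $j_\pm:U\to X$ be symplectic embeddings into its interior, with disjoint images.

Remove the two discs $j_\pm(\Delta)$ from $X$ and attach $p^{-1}(U)$, gluing its part $\{\pm u>0\}$ by the map $j_\pm\circ p$. This is possible by (Q1). We call the result $X^\flat$ and say that it is obtained by a \textbf{slit}. For small $\delta$, the set $\{|w|^2\leq\delta\}$ is compact and lies over a small neighbourhood of $\partial\Delta$. Thus $\omega_\rho$ and the form of $X$ together define a form on $X^\flat$.

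\begin{proposition}\label{prop:slit}
The following hold:
\begin{itemize}
\item[a.] $X^\flat$ is near-symplectic. It has the same volume as $X$ and one more singular sphere.
\item[b.] $X^\flat$ is obtained from $X$ by a $0$-surgery, and the two have the same periods.
\item[c.] Let $U'\subset U$ be an open set whose closure meets $\{s=0\}$ only in the interior of $\Delta$. If $\delta$ is small, there is a symplectic embedding $U'\to X^\flat$ equal to $j_+$ where $s>0$ and to $j_-$ where $s<0$.
\end{itemize}
\end{proposition}
\begin{proof}
Item (a) follows from Lemma \ref{lem:model}, since $p$ has degree $2$ and the perturbation of $p^*\omega_0$ has a compactly supported primitive.

For (b), consider $\rho_c=(2c-1)R^2-|z|^2$ with $c\in[0,1]$. The manifold $Q_{\rho_0}$ consists of two copies of $\R^{2n}$, and $Q_{\rho_1}=Q_\rho$. By (Q1), the cobordism $\{F=\rho_c\}$ is a product over the complement of $\Delta$. On this cobordism $(2c-1)R^2=|z|^2+t^2+v^2-u^2$, so $c$ has a single critical point, of index $1$. The periods agree because the form changes only within the two balls $j_\pm(U)$.

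For (c), use the sheet $\{v>0\}$ from (Q2), and choose $\delta$ so that the perturbation is supported away from $p^{-1}(U')$.
\end{proof}

\subsection{Surgery on a loop}

\begin{lemma}\label{lem:loop}
Let $\gamma$ be an embedded loop in the interior of a near-symplectic manifold, disjoint from the singular locus. For some framing, the surgery on $\gamma$ carries a near-symplectic form with one more singular sphere. This form agrees with the given one outside an arbitrarily small neighbourhood of $\gamma$.
\end{lemma}
\begin{proof}
Let $\rho$ be a function of $|z|^2$ that equals $-1$ at the origin, has positive derivative for $|z|^2\in[0,1)$, and equals $1$ for $|z|\geq1$. We compare $Q_\rho$ with the quadric $Q_1$ of the constant function $1$, using the same form $\beta$ and $\delta<1$. The latter is a symplectic product $\C^{n-1}\times\Sigma$, where $\Sigma=\{F=1\}$ is a cylinder with area form $\beta|_\Sigma$.

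The two quadrics coincide over $\{|z|>1\}$. Where $|t|>2$ or $|s|>2$, both consist of the two sheets in (Q1), with the form $p^*\omega_0$. These identifications are compatible, so $Q_\rho$ and $Q_1$ are symplectomorphic outside the preimages of the compact set $\{|z|\leq1,\ |t|\leq2,\ |s|\leq2\}$.

Put $\rho_c=1-c+c\rho$. The cobordism $\{F=\rho_c\}$ is a product away from the same compact set. The function $c$ has a single critical point on it, at $c=1/2$ and $z=t=u=v=0$. Its Hessian there is positive in $(z,u)$ and negative in $(t,v)$, and $\{z=0,\ u=0\}$ is a descending disc. Hence $Q_\rho$ is obtained from $Q_1$ by surgery on the core circle of $\{0\}\times\Sigma$.

The region we modify lies in $\{|z|<2\}\times\Sigma_0$, for some annulus $\Sigma_0\subset\Sigma$ of finite area. By the isotropic neighbourhood theorem, $\gamma$ has a neighbourhood symplectomorphic to the product of a small ball and a thin annulus. After multiplying the model forms by a small constant, $\{|z|<2\}\times\Sigma_0$ embeds in this neighbourhood, with core $\gamma$. We replace it by the corresponding part of $Q_\rho$.
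\end{proof}

\begin{proposition}\label{prop:cancel}
Let $W$ be compact, connected and oriented, with a closed $2$-form $\eta$. Suppose $N=W\#k(\NS^1\times\NS^{2n-1})$ has a near-symplectic form $\nu$ with the same periods as $\eta$. Then so does $W$. Its singular locus is that of $\nu$ together with $k$ spheres.
\end{proposition}
\begin{proof}
Regard $N$ as the result of $k$ $0$-surgeries on $W$. Choose disjoint embedded loops $\gamma_i$, each running once through the $i$-th neck and closed up by an arc in $W$. Generically they avoid the singular locus. The $i$-th pair of surgery balls and a neighbourhood of the $i$-th arc form a ball $B_i\subset W$.

Apply Lemma \ref{lem:loop} to each $\gamma_i$. Since $\gamma_i$ meets the $i$-th belt sphere transversely in one point, the two surgeries cancel, whatever the framing \cite[Section 5]{Mi}. The result is diffeomorphic to $W$ by a map that is the identity outside the $B_i$. The new form equals $\nu$ there, and relative $2$-cycles can be pushed off the $B_i$.
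\end{proof}

\section{Forms with zig-zags}\label{sec:zigzags}

\subsection{Zig-zag forms}

Fix a closed $(2n-1)$-manifold $H$, possibly disconnected, an open interval $I\supset[0,1]$, and a symplectic form $\omega_A$ on $A:=H\times I$. We denote points of $A$ by $(y,s)$ and orient $A$ by $\omega_A$. The manifold $A$ holds the backward sheets, and the manifold $X$ below holds the forward ones.

\begin{definition}\label{def:zigzag}
Let $g:H\to[0,1]$ be smooth. A \textbf{zig-zag form of height $g$} consists of:
\begin{itemize}
\item a compact near-symplectic manifold $X$, possibly disconnected, whose singular locus is a finite union of spheres in its interior,
\item for some $\tau>0$, symplectic embeddings
\[ e_0:\{0\leq s<\tau\}\to X,\qquad e_1:\{g-\tau<s\leq g\}\to X \]
onto disjoint collars of parts of $\partial X$.
\end{itemize}
\end{definition}

We shrink the collars whenever convenient. The \textbf{closure} $\overline X$ is obtained by attaching $H\times[0,1]$ to $X$, gluing $(y,0)$ to $e_0(y,0)$ and $(y,1)$ to $e_1(y,g(y))$. We equip this cylinder with the pullback of $\omega_A$ under $(y,r)\mapsto(y,rg(y))$. This gives a piecewise smooth closed form $\overline\omega$ on $\overline X$.

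The orientation of $X$ extends to $\overline X$. At both ends, the cylinder and the adjacent collar map to the same side of a hypersurface in $A$, so the cylinder counts negatively. The \textbf{total volume} is
\begin{equation}\label{eq:total}
V:=\int_{\overline X}\overline\omega^n=\vol(X)-\vol\{0\leq s\leq g\}\leq\vol(X).
\end{equation}

\subsubsection{Trimming}

Let $0\leq g'\leq g$. Suppose $e_1$ extends to a symplectic embedding of $\{g'-\tau'<s\leq g\}$, for some $\tau'>0$, avoiding the image of $e_0$. Removing the image of $\{g'<s\leq g\}$ from $X$ produces a zig-zag form of height $g'$. We call this \textbf{trimming}.

\begin{lemma}\label{lem:trimming}
Trimming preserves the total volume, the diffeomorphism type of the closure, and its periods. If $g\equiv0$, then $\overline X$ carries a near-symplectic form with the same periods as $\overline\omega$ and the same singular locus as $X$.
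\end{lemma}
\begin{proof}
Both terms in \eqref{eq:total} decrease by the same amount. Before and after trimming, the union of the cylinder and the extended collar is a product of $H$ with an interval. On it, $\overline\omega$ is the pullback of $\omega_A$ under a map $(y,r)\mapsto(y,\zeta(y,r))$. The two functions $\zeta$ can be taken to agree at the ends, so linear interpolation gives a homotopy relative to the ends. The periods therefore agree.

If $g\equiv0$, then $e_0$ and $e_1$ fit together into a chart $H\times(-\tau,\tau)$, which glues the two boundary pieces symplectically. The map from $\overline X$ that collapses the cylinder pulls the glued form back to $\overline\omega$. It is homotopic to a diffeomorphism, relative to a neighbourhood of the boundary.
\end{proof}

\subsection{Constructing zig-zag forms}

The next statement follows the scheme of \cite[Section 7]{dPT}. We give the argument in full because we need the exact shape of the sheets. We may use corners instead of cusps, since the sheets are not required to be embedded in a bundle.

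\begin{proposition}\label{prop:construction}
Let $W$ be a compact oriented $2n$-manifold. Let $\eta$ be a closed $2$-form and $\Omega$ a $2$-form with $\Omega^n>0$, such that $\eta=\Omega$ near $\partial W$. Then there is a zig-zag form of height $1$ with closure $W$, the same periods as $\eta$, and total volume $\int_W\eta^n$.
\end{proposition}

Fix a metric on $W$, and choose $\varepsilon>0$ such that all $2$-forms within $2\varepsilon$ of $\Omega$ have positive top power. The proof has three steps.

\subsubsection{The skeleton and the cells}

Every point has a neighbourhood carrying a $1$-form $\lambda$ with $|\eta+d\lambda-\Omega|<\varepsilon$. Triangulate $W$ so finely that each top simplex $\sigma$ lies in the domain of such a form $\lambda_\sigma$. We also require $\eta=\Omega$ near the union $L$ of the top simplices that meet $\partial W$.

Theorem \ref{thm:holonomic}, applied to $\mu=\Omega-\eta$, gives $h$ and $\lambda_0$ with $|\eta+d\lambda_0-\Omega|<\varepsilon$. We may assume that $h(\sigma)$ still lies in the domain of $\lambda_\sigma$.

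For each top simplex $\sigma\not\subset L$, choose a smooth closed ball $D_\sigma$ in the interior of $h(\sigma)$, so large that $\lambda_0$ is defined near the closure of $h(\sigma)\setminus D_\sigma$. Choose a bicollar $\NS^{2n-1}\times I$ of $\partial D_\sigma$, relatively compact in the interior of $h(\sigma)$ and in the domain of $\lambda_0$. We let its coordinate $s$ increase inwards, with $\partial D_\sigma=\{s=1\}$.

\subsubsection{The sheets}

On the bicollar put $\lambda^b:=(1-b)\lambda_0+b\lambda_\sigma$, where $b$ is a function with values in $[0,1]$. Then
\[ \eta+d\lambda^b=(1-b)(\eta+d\lambda_0)+b(\eta+d\lambda_\sigma)+db\wedge(\lambda_\sigma-\lambda_0). \]
Let $\vartheta:I\to[0,1]$ be $0$ near $\{s\leq0\}$ and $1$ near $\{s\geq1\}$. For an integer $k\geq2$ define:
\begin{itemize}
\item The $i$-th \emph{forward sheet}, for $1\leq i\leq k$. It is $\NS^{2n-1}\times[0,1]$ with the form $\eta+d\lambda^b$, where $b=(i-1+\vartheta(s))/k$.
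\item The $i$-th \emph{backward sheet}, for $1\leq i\leq k-1$. It is $\NS^{2n-1}\times I$ with the form $\eta+d\lambda^{i/k}$.
\end{itemize}
Since $|db|=O(1/k)$, all these forms lie within $2\varepsilon$ of $\Omega$ when $k$ is large. They are therefore symplectic.

The first forward sheet agrees with $\eta+d\lambda_0$ near $s=0$. We regard it as part of the complement of the open balls in $W$. The last one agrees with $\eta+d\lambda_\sigma$ near $s=1$, and we attach $D_\sigma$ to it. Let $X$ be the disjoint union of these pieces and of the intermediate forward sheets. Let $A$ be the disjoint union of the backward sheets.

The $i$-th backward sheet agrees with the $i$-th forward sheet near $s=1$, and with the $(i+1)$-th near $s=0$. These identifications define $e_1$ and $e_0$, respectively.

\subsubsection{The closure}

In $\overline X$, each $\NS^{2n-1}\times[0,1]$ has been replaced by a chain of $2k-1$ copies of itself. Hence $\overline X\cong W$, and the tautological map $\phi:\overline X\to W$ is homotopic to this diffeomorphism relative to a neighbourhood of the boundary. The chosen primitives assemble into a piecewise smooth $1$-form $\overline\lambda$ that vanishes near the boundary, and $\overline\omega=\phi^*\eta+d\overline\lambda$. Stokes' theorem gives the claims about periods and volume. \hfill$\Box$

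\section{Removing the zig-zags}\label{sec:removal}

\subsection{The statement}

\begin{proposition}\label{prop:removal}
A zig-zag form of height $1$ and total volume $V>0$ can be turned into one of height $0$ by finitely many slits and trimmings.
\end{proposition}

Both operations preserve $V$. By \eqref{eq:total}, we will thus have $\vol(X)\geq V$ at every stage.

\subsection{Thin boxes}

A function with non-zero differential can be completed locally to a system of Darboux coordinates. We can therefore choose finitely many charts in $A$, numbered $j=1,\dots,m$, with coordinates $(z,t,s)$ in which $\omega_A=\omega_0$ and $s$ is the given function. We take the $j$-th chart to be defined near
\[ \{|z_1|,\dots,|z_{n-1}|,|t|\leq3R_j\}\times J_j, \]
where $J_j\subset I$ is a compact interval. We also require that the \emph{cores} $\{|z|^2+t^2<R_j^2\}\times\operatorname{int}J_j$ cover $H\times[0,1]$. Let $\chi_j\geq0$ be functions compactly supported in the cores, with sum $1$ on $H\times[0,1]$.

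Let $s_0\in[0,1]$ be such that $\chi_j(\cdot,s_0)\not\equiv0$. For $\varepsilon$ small, independently of $s_0$, the $j$-th chart contains the \textbf{thin box}
\[ P_j(s_0,\varepsilon):=\{|z_1|,\dots,|z_{n-1}|,|t|<3R_j,\ |s-s_0|<3\varepsilon\}. \]
Its volume is proportional to $\varepsilon$. By Theorem \ref{thm:Guth}, there is a constant $\Lambda$, depending only on the charts, such that every thin box embeds symplectically in a cube of volume $\Lambda\varepsilon$.

\subsection{The main ingredient of the proof}

We lower the height from $s_0$ to $s_0-\varepsilon$ one chart at a time. Each step consumes one copy of a thin box, which may be located anywhere in $X$.

\begin{lemma}\label{lem:step}
The following holds for all sufficiently small $\varepsilon$, uniformly in $s_0\in[\varepsilon,1]$ and $j$. Put
\[ g:=s_0-\varepsilon\sum_{i<j}\chi_i(\cdot,s_0),\qquad g':=g-\varepsilon\chi_j(\cdot,s_0), \]
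and assume $g'\neq g$. Let $X$ be a zig-zag form of height $g$. Let $\iota:P_j(s_0,\varepsilon)\to X$ be a symplectic embedding into the interior, avoiding both collars.

Then one slit and one trimming produce a zig-zag form of height $g'$. Only the images of $e_1$ and $\iota$ are modified, and the new collar lies in the region that replaces them.
\end{lemma}
\begin{proof}
Write $R=R_j$ and $P=P_j(s_0,\varepsilon)$. Choose $0<\tau\leq\varepsilon$ such that $e_1$ is defined on $\{g-2\tau<s\leq g\}$, and consider the hypersurface $S:=\{s=g-\tau\}\subset A$.

\emph{A standard disc in $S$.} The function $g-\tau$ takes values in $[s_0-2\varepsilon,s_0]$ and its differential is $O(\varepsilon)$. So $S\cap P$ is a graph $\{s=f(z,t)\}$ with $|df|=O(\varepsilon)$. Let $\psi_t$ be the flow, starting at $t=0$, of the time-dependent vector field $\xi_t$ determined by $\omega_z(\xi_t,\cdot)=-d_zf$. It moves points by $O(\varepsilon)$. Define
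\[ \Psi(z,t,s):=\big(\psi_t(z),\ t,\ s+f(\psi_t(z),t)\big). \]
Then $\Psi^*\omega_z=\omega_z-dt\wedge\psi_t^*d_zf$ and $\Psi^*(dt\wedge ds)=dt\wedge ds+dt\wedge\psi_t^*d_zf$, so $\Psi$ is symplectic. It sends $\{s=0\}$ to $S$, and $\{s>0\}$ to the side above $S$.

Let $\Delta\subset S\cap P$ be the image of the round disc of radius $2R$. For small $\varepsilon$, its interior contains all points of $S\cap P$ with $|z|^2+t^2\leq2R^2$. Through $\Psi$, a small neighbourhood $U$ of $\Delta$ is as in Subsection \ref{ssec:slit}. We take $U\subset P\cap\{g-2\tau<s<g\}$.

\emph{The region to be embedded.} Set
\[ \SR:=\{g'-\tau/2<s\leq g\},\qquad \SR^-:=\{g'-\tau/2\leq s\leq g-\tau\}. \]
The compact set $\SR^-$ contains the part of $\overline\SR$ lying on or below $S$. At its points $g'\neq g$, so it lies over $\supp\chi_j(\cdot,s_0)$, and there $|s-s_0|<3\varepsilon$. It is thus within distance $O(\varepsilon)$ of $\supp\chi_j$. Hence
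\[ \SR^-\subset P\cap\{|z|^2+t^2<2R^2\}. \]
In particular, $\overline\SR$ meets $S$ only in the interior of $\Delta$.

\emph{The slit.} Perform the slit determined by $j_+=e_1|_U$ and $j_-=\iota|_U$. Define a map $\SR\to X^\flat$ by using $e_1$ above $S$ and $\iota$ below $S$. By Proposition \ref{prop:slit}(c), applied to $U'=\SR\cap U$, the two definitions fit together smoothly across $S$. The resulting map is symplectic. It is an embedding because $e_1$ and $\iota$ have disjoint images.

This map extends the collar $\{g-\tau/2<s\leq g\}$ and avoids the image of $e_0$. We can therefore trim down to height $g'$. The last claim is clear from the construction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:removal}}

Fix an integer $r$ with $m\Lambda/r<V/2$. We lower the height in $r$ rounds, by $1/r$ in each. Note that $r$ depends only on $V$ and on the charts.

Suppose that the height is a constant, at least $1/r$, at the start of a round. Shrink the collars, and let $X^\circ$ be the interior of $X$ minus the closed collars and the singular locus. Since $\vol(X)\geq V$, we can assume that the symplectic manifold $X^\circ$ has volume greater than $V/2$.

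Let $k$ be large and put $\varepsilon=1/(rk)$. Then $mk$ cubes of volume $\Lambda\varepsilon$ have total volume $m\Lambda/r<V/2$. By Lemma \ref{lem:cubes}, $X^\circ$ contains $mk$ disjoint such cubes once $k$ is large enough. We also take $k$ so large that Lemma \ref{lem:step} applies.

If the height is the constant $s_0$, we apply Lemma \ref{lem:step} for $j=1,\dots,m$, skipping the indices for which $\chi_j(\cdot,s_0)\equiv0$. Each time, we embed the thin box in a cube that has not been used yet. By the last sentence of that lemma, the unused cubes remain intact and disjoint from the collars. Since $\sum_j\chi_j=1$, the height is now $s_0-\varepsilon$.

Repeating this $k$ times uses at most $mk$ cubes and lowers the height by $1/r$. This completes the round, and after $r$ rounds the height is $0$. \hfill$\Box$

\begin{remark}
The packing in a single round is far from efficient. This does not matter, because the unused part of each cube is available again in the next round. The only volume that is lost is the volume that is trimmed, and the same amount disappears from the backward sheets. \hfill$\triangle$
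\end{remark}

\section{Existence of near-symplectic forms}\label{sec:existence}

\subsection{The relative statement}

\begin{theorem}\label{thm:relative}
Let $W$ be a compact, connected, oriented manifold of dimension $2n\geq4$, possibly with boundary. Let $\eta$ and $\Omega$ be $2$-forms satisfying:
\begin{itemize}
\item $\eta$ is closed and $\int_W\eta^n>0$.
\item $\Omega^n>0$ everywhere, and $\Omega=\eta$ near $\partial W$.
\end{itemize}
Then there is a $1$-form $\lambda$, compactly supported in the interior, such that $\eta+d\lambda$ is near-symplectic. Its singular locus is a finite union of $(2n-3)$-spheres.
\end{theorem}
\begin{proof}
Proposition \ref{prop:construction} provides a zig-zag form of height $1$ and positive total volume, with closure $W$ and the periods of $\eta$. Proposition \ref{prop:removal} turns it into one of height $0$.

By Proposition \ref{prop:slit} and Lemma \ref{lem:trimming}, the new closure is oriented and obtained from $W$ by $0$-surgeries. As $W$ is connected, it is $W\#k(\NS^1\times\NS^{2n-1})$ for some $k$. By the same two results, it carries a near-symplectic form with the periods of $\eta$, whose singular locus consists of $k$ spheres.

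Proposition \ref{prop:cancel} now gives a near-symplectic form on $W$, with $2k$ singular spheres and the periods of $\eta$. It differs from $\eta$ by $d\lambda$, with $\lambda$ as claimed.
\end{proof}

\subsection{Closed manifolds}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $a$ contains a near-symplectic form $\omega$, then $a^n=\int_M\omega^n>0$. Conversely, apply Theorem \ref{thm:relative} to any closed form $\eta$ in the class $a$ and to a non-degenerate form $\Omega$ compatible with the almost complex structure.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:criterion}]
The conditions are necessary, since a near-symplectic form can serve as $\Omega$. Conversely, the set $Z=\{\Omega^n=0\}$ is a closed submanifold of codimension $3$. Choose a closed form $\eta$ in the class $a$ that equals $\Omega$ near $Z$. Let $W$ be the complement of an open tubular neighbourhood of $Z$. If this neighbourhood is thin, $W$ is connected, $\eta=\Omega$ near $\partial W$, and $\int_W\eta^n>0$. Apply Theorem \ref{thm:relative} and extend the result by $\eta$.
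\end{proof}

\subsection{Dimension four}

\begin{proof}[Proof of Corollary \ref{cor:dimFour}]
Let $a^2>0$. If $b^-=0$, all harmonic $2$-forms are self-dual and there is nothing to prove. Assume $b^->0$, and write $e$ and $\sigma$ for the Euler characteristic and the signature of $M$.

There are integral lifts $c$ of $w_2(M)$ with arbitrarily negative square. Choose one with $c^2\leq2e+3\sigma$. Since $c^2\equiv\sigma$ modulo $8$ and $e+\sigma$ is even, we have $c^2=2e+3\sigma-4k$ for an integer $k\geq0$.

The manifold $N=M\#k(\NS^1\times\NS^3)$ has Euler characteristic $e-2k$ and signature $\sigma$. By Wu's criterion, an integral lift of $w_2(N)$ with square $2e(N)+3\sigma(N)$ is the first Chern class of an almost complex structure. So $N$ is almost complex, and Theorem \ref{thm:main} gives a near-symplectic form on $N$ in the class $a$. Proposition \ref{prop:cancel} then gives one on $M$.

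Finally, every near-symplectic form on a $4$-manifold is self-dual and harmonic for some metric \cite[Proposition 1]{ADK}.
\end{proof}

\end{document}
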